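\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RRdh}{\RR^d_+}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
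\newcommand{\tx}{\widetilde{x}}
\newcommand{\ty}{\widetilde{y}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Laplacian on weighted Sobolev spaces by reflection]{Functional calculus and optimal semigroup estimates on weighted Sobolev spaces by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roodenburg's theorem on the Dirichlet and Neumann Laplacians on power-weighted Sobolev spaces over the half-space. The theorem provides a bounded $H^\infty$-calculus and the exact growth rate of the heat semigroups. We show that odd or even reflection, taken in the sense of distributions, works for all admissible weights, including those outside the Muckenhoupt class. The domain, the resolvent estimates and the functional calculus then follow from Mikhlin's theorem and the Leibniz rule. The growth rate follows from one estimate of the heat kernel. No earlier result on the half-space Laplacian is used.
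\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We give a new proof of the main theorem of Roodenburg \cite{Ro26}, which concerns the Laplacian on weighted Sobolev spaces over $\RRdh=\RR_+\times\RR^{d-1}$. Write $x=(x_1,\tx)$ and $w_\gamma(x):=|x_1|^\gamma$. For $p\in(1,\infty)$, $k\in\NN_0$, $\gamma>-1$ and a Banach space $X$, the space $W^{k,p}(\RRdh,w_\gamma;X)$ consists of the $X$-valued distributions on $\RRdh$ whose derivatives up to order $k$ are functions with
\[
 \|f\|_{W^{k,p}(\RRdh,w_\gamma;X)}:=\sum_{|\alpha|\le k}\Big(\int_{\RRdh}\|\partial^\alpha f(x)\|_X^p\,w_\gamma(x)\dd x\Big)^{\frac1p}<\infty .
\]
Such spaces allow derivatives to blow up at the boundary, which makes them useful for (stochastic) parabolic equations; see the introduction of \cite{LLRV25}.

For $\gamma\in(-1,p-1)$ the weight lies in the Muckenhoupt class $A_p$, and the Dirichlet and Neumann problems on $L^p(\RRdh,w_\gamma;X)$ reduce to the whole space by reflection. For $\gamma>p-1$ functions need not be integrable up to the boundary, and this has been regarded as an obstruction to reflection arguments; see \cite[Section 5]{LV20} and \cite[Remark 3.1]{DR26}.

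The theory for larger $\gamma$ was therefore built in three stages. Lindemulder and Veraar \cite{LV20} treated the Dirichlet Laplacian for $k=0$ and $\gamma<2p-1$. Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV25} raised $k$ and $\gamma$ together by induction and included the Neumann Laplacian. They discovered that the semigroups can grow polynomially, and found the exponent up to an arbitrarily small loss. Roodenburg \cite{Ro26} removed the loss and reached the remaining pairs $(k,\gamma)$ by imposing compatibility conditions. For $\gamma=0$ the need for such conditions goes back to Denk and Dreher \cite{DD11}. Our purpose is to show that one reflection argument covers all of these parameters.

\medskip
To state the theorem, let $\Sigma_\omega:=\{z\in\CC\setminus\{0\}:|\arg z|<\omega\}$, and put $k_\Dir:=0$ and $k_\Neu:=1$. For $z\in\Sigma_{\pi/2}$ let $G_z(x):=(4\pi z)^{-d/2}e^{-|x|^2/(4z)}$. The heat semigroup with boundary condition $\bc\in\{\Dir,\Neu\}$ is
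\begin{align*}
 T_\bc(z)f(x)&:=\int_{\RRdh}K_z(x,y)f(y)\dd y,\\
 K_z(x,y)&:=G_z(x-y)-(-1)^{k_\bc}G_z(x_1+y_1,\tx-\ty).
\end{align*}
Let $W^{k,p}_{\Delta,\bc}(\RRdh,w_\gamma;X)$ be the space of all $f\in W^{k,p}(\RRdh,w_\gamma;X)$ such that
\begin{equation}\label{eq:compat}
 \Tr\partial_1^{k_\bc+2j}f=0\quad\text{for all $j\in\NN_0$ with }k_\bc+2j<k-\tfrac{\gamma+1}{p}.
\end{equation}
These traces are explained in Section \ref{subsec:tools}. Sectoriality and the $H^\infty$-calculus are recalled in Section \ref{sec:calculus}, and UMD spaces are treated in \cite[Chapter 4]{HNVW16}.

\begin{theorem}[{\cite[Theorem 1.1]{Ro26}}]\label{thm:main}
Suppose that $X$ is a UMD Banach space, $p\in(1,\infty)$, $k\in\NN_0$, $\bc\in\{\Dir,\Neu\}$ and
\[
 \gamma\in(-1,(k+2-k_\bc)p-1)\setminus\{jp-1:j\in\NN_1\}.
\]
Denote by $\Delta_\bc$ the Laplacian on $W^{k,p}_{\Delta,\bc}(\RRdh,w_\gamma;X)$ with domain $W^{k+2,p}_{\Delta,\bc}(\RRdh,w_\gamma;X)$. Then:
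\begin{enumerate}[(i)]
\item\label{it:sect} $\lambda-\Delta_\bc$ is sectorial of angle zero for every $\lambda>0$.
\item\label{it:gen} For every $\sigma\in(0,\frac\pi2)$, the family $(T_\bc(z))_{z\in\Sigma_\sigma}$ is an analytic $C_0$-semigroup with generator $\Delta_\bc$.
\item\label{it:calc} $\lambda-\Delta_\bc$ has a bounded $H^\infty$-calculus of angle zero for every $\lambda>0$.
\item\label{it:bdd} For $\gamma<(2-k_\bc)p-1$ the semigroup is bounded, and one may take $\lambda=0$ in \ref{it:sect} and \ref{it:calc}.
\item\label{it:growth} For $\gamma>(2-k_\bc)p-1$ the operator norm on $W^{k,p}_{\Delta,\bc}(\RRdh,w_\gamma;X)$ satisfies
\[
 \|T_\bc(t)\|\eqsim 1+t^{\frac{\gamma+k_\bc p+1}{2p}-1},\qquad t\ge0.
\]
\end{enumerate}
\end{theorem}

The idea is to write $\gamma=\gamma_0+\ell p$ with $\gamma_0\in(-1,p-1)$ and $\ell\in\NN_0$, and to move the factor $x_1^\ell$ from the weight to the function. Proposition \ref{prop:reflection} identifies $W^{k,p}_{\Delta,\bc}(\RRdh,w_\gamma;X)$ with the space of odd (Dirichlet) or even (Neumann) distributions $F$ on $\RR^d$ such that
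\begin{equation}\label{eq:idea}
 x_1^jF\in H^{k-\ell+j,p}(\RR^d,w_{\gamma_0};X),\qquad j=0,\dots,\ell.
\end{equation}
No traces appear in this description, and the weight belongs to $A_p$. Moving a factor $x_1$ past a Fourier multiplier differentiates the symbol. This gains one derivative, which is exactly what \eqref{eq:idea} requires. Hence every smooth symbol of order zero that is even in $\xi_1$ acts boundedly, and the usual whole-space proof of the functional calculus applies.

\begin{remark}\label{rem:intro}
The argument relates to earlier work as follows.
\begin{enumerate}[(i)]
\item The proof in \cite{Ro26}, the only previous one we know, starts from the main theorems of \cite{LLRV25}, which rest on those of \cite{LV20}. It adds a density theorem based on the trace theory of \cite{Ro25}, a description of the domains of powers, and sharp one-dimensional resolvent estimates, which are transferred to the semigroup and then to higher dimensions. None of these steps is needed here. Apart from textbook facts on Sobolev spaces and sectorial operators, we use only Hardy's inequality and Mikhlin's theorem with an $A_p$ weight. The earlier proof depends on both as well.
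\item Several ingredients are borrowed. For $\ell=0$ the reflection is the classical one; compare \cite[Section 4]{LV20}. Multiplication by $x_1$, combined with Hardy's inequality and commutators, is used on the half-space in \cite{Kr99,LLRV25}, and spaces of negative order serve as a starting point in \cite{DR26}. That cancellation permits multiplier estimates for power weights beyond $A_p$ is known from \cite{MWY87}. Our upper bound in \ref{it:growth} uses heat kernel analogues of the resolvent kernel and moment bounds in \cite[Lemmas 3.3 and 3.4]{Ro26}. The lower bound is essentially that of \cite[Section 6]{LLRV25} and \cite[Section 4.2]{Ro26}. What we add is the description \eqref{eq:idea} and its use.
\end{enumerate}
\end{remark}

\subsection*{Outline}
Section \ref{sec:reflection} constructs the reflection. Parts \ref{it:sect}--\ref{it:calc} of Theorem \ref{thm:main} are proved in Section \ref{sec:calculus}, and parts \ref{it:bdd} and \ref{it:growth} in Section \ref{sec:growth}.

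\subsection*{Notation}
We put $\NN_0=\{0,1,\dots\}$ and $\NN_1=\{1,2,\dots\}$, and write $R(z,A)=(z-A)^{-1}$. The space of $X$-valued tempered distributions on $\RR^d$ is $\Sch'$. A distribution $F$ has \emph{parity} $(-1)^j$ if $F(-x_1,\tx)=(-1)^jF(x)$; the words even and odd always refer to the first variable. The symbols $\lesssim$ and $\eqsim$ denote one- and two-sided estimates up to constants.

The parameters of Theorem \ref{thm:main} are fixed throughout. We abbreviate $\|f\|_{k,\gamma}:=\|f\|_{W^{k,p}(\RRdh,w_\gamma;X)}$ and $Y:=L^p(\RR^{d-1};X)$, with $Y:=X$ if $d=1$. We write
\[
 \gamma=\gamma_0+\ell p,\quad \gamma_0\in(-1,p-1),\quad \ell\in\NN_0,\qquad\text{and}\qquad n:=1-k_\bc .
\]
In this notation the hypothesis on $\gamma$ is $\ell\le k+n$. Case \ref{it:bdd} is $\ell\le n$, and case \ref{it:growth} is $\ell>n$. The conditions \eqref{eq:compat} become
\begin{equation}\label{eq:compat2}
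 \Tr\partial_1^rf=0\quad\text{whenever $0\le r<k-\ell$ and $r+n$ is odd.}
\end{equation}

\section{Reflection of weighted Sobolev spaces}\label{sec:reflection}

Section \ref{subsec:tools} collects the standard tools, and Section \ref{subsec:reflection} establishes the description \eqref{eq:idea}.

\subsection{Preliminary results}\label{subsec:tools}
For $a\in\ZZ$ let $S^a$ be the Fr\'echet space of symbols $m\in C^\infty(\RR^d)$ for which all the seminorms $\sup_\xi(1+|\xi|)^{|\alpha|-a}|\partial^\alpha m(\xi)|$ are finite. Such a symbol acts on $\Sch'$ by $m(D)F:=\mathcal F^{-1}(m\,\mathcal FF)$. For $s\in\ZZ$ we use the Bessel potential spaces
\[
 \HH^s:=H^{s,p}(\RR^d,w_{\gamma_0};X)=(1-\Delta)^{-s/2}L^p(\RR^d,w_{\gamma_0};X)\subseteq\Sch'.
\]
Since $w_{\gamma_0}\in A_p$ and $X$ is UMD, Mikhlin's theorem \cite[Proposition 3.1]{MV15} gives
\begin{equation}\label{eq:mikhlin}
 \|m(D)\|_{\LL(\HH^s)}\lesssim[m]:=\max_{|\alpha|\le d+2}\,\sup_{\xi\neq0}|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|,\qquad m\in S^0.
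\end{equation}
The theorem is stated there for $s=0$, which suffices because multipliers commute. Applying it to $(1+|\xi|^2)^{-a/2}m$ shows that
\begin{equation}\label{eq:order}
 m\mapsto m(D)\quad\text{is continuous from $S^a$ to $\LL(\HH^{s+a},\HH^s)$.}
\end{equation}
Another standard consequence is that $\HH^s=W^{s,p}(\RR^d,w_{\gamma_0};X)$ for $s\in\NN_0$, with equivalent norms \cite[Proposition 3.2]{MV15}.

Hardy's inequality (see, for instance, \cite[Lemma 3.2]{LV20}) states that
\[
 \|u\|_{L^p(\RR_+,w_{\delta-p};Y)}\lesssim\|u'\|_{L^p(\RR_+,w_\delta;Y)},\qquad u\in W^{1,p}(\RR_+,w_\delta;Y),\quad\delta>p-1.
\]
Using it $\ell-j$ times, we obtain for $f\in W^{k,p}(\RRdh,w_\gamma;X)$ that
\begin{equation}\label{eq:hardy}
 \|x_1^j\partial^\alpha f\|_{0,\gamma_0}\lesssim\|f\|_{k,\gamma},\qquad 0\le j\le\ell,\quad|\alpha|\le k-\ell+j.
\end{equation}

By H\"older's inequality and $\gamma_0<p-1$, every $u\in W^{1,p}(\RRdh,w_{\gamma_0};X)$ is a locally absolutely continuous $Y$-valued function of $x_1\in[0,\infty)$. Its value at $0$ is $\Tr u$. Together with \eqref{eq:hardy} for $j=0$, this defines the traces in \eqref{eq:compat2}. We need two elementary properties.

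\begin{lemma}\label{lem:trace}
Let $s,j\in\NN_0$.
\begin{enumerate}[(a)]
\item\label{it:zero} If $u\in W^{1,p}(\RRdh,w_{\gamma_0};X)$ and $\|u/x_1\|_{0,\gamma_0}<\infty$, then $\Tr u=0$.
\item\label{it:glue} Let $u\in W^{s,p}(\RRdh,w_{\gamma_0};X)$, and let $U$ be its extension to $\RR^d$ of parity $(-1)^j$. Then $U\in\HH^s$ if and only if $\Tr\partial_1^ru=0$ whenever $0\le r<s$ and $r+j$ is odd. In that case $\|U\|_{\HH^s}\eqsim\|u\|_{s,\gamma_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{it:zero} holds because $x_1^{\gamma_0-p}$ is not integrable at $0$. For \ref{it:glue}, let $r<s$. Away from $x_1=0$ the function $\partial_1^rU$ has parity $(-1)^{r+j}$. Its jump at $x_1=0$ is thus $2\Tr\partial_1^ru$ if $r+j$ is odd, and zero otherwise. By integration by parts, the distributions $\partial_1U,\dots,\partial_1^sU$ are functions precisely when all these jumps vanish, and they are then the reflections of $\partial_1u,\dots,\partial_1^su$. Tangential derivatives commute with odd and even extension, so the claim follows.
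\end{proof}

\subsection{The reflection isomorphism}\label{subsec:reflection}
If $\ell\le k$, then \eqref{eq:hardy} shows that $f$ is locally integrable up to the boundary, so it can be reflected pointwise. In the only other case, $\ell=k+1$ and $\bc=\Dir$, the odd reflection is a principal value. It is provided by the next lemma.

\begin{lemma}\label{lem:division}
For every even $V\in\HH^0$ there is exactly one odd $F\in\Sch'$ with $x_1F=V$. It satisfies
\begin{equation}\label{eq:pv}
 \langle F,\phi\rangle=\int_{\RRdh}\frac{\phi(y)-\phi(-y_1,\ty)}{y_1}\,V(y)\dd y,\qquad\phi\in\Sch(\RR^d).
\end{equation}
Moreover, $F=\partial_1P$ for some $P\in\HH^0$ with $\|P\|_{\HH^0}\lesssim\|V\|_{\HH^0}$.
\end{lemma}

\begin{proof}
The quotient in \eqref{eq:pv} is an even Schwartz function $\psi$. Every odd solution $F$ satisfies $2\langle F,\phi\rangle=\langle F,y_1\psi\rangle=\langle V,\psi\rangle$. This gives \eqref{eq:pv} and uniqueness.

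For existence, let $V_\tau(x):=V(\tau x_1,\tx)$. Then $\|V_\tau\|_{\HH^0}=\tau^{-(\gamma_0+1)/p}\|V\|_{\HH^0}$, so
\[
 P:=-\int_1^\infty V_\tau\,\frac{\mathrm d\tau}{\tau}
\]
converges in $\HH^0$, is even and obeys the required bound. Since $x_1\partial_1V_\tau=\tau\partial_\tau V_\tau$ in $\Sch'$, the odd distribution $F:=\partial_1P$ satisfies $x_1F=-\int_1^\infty\partial_\tau V_\tau\dd\tau=V$.
\end{proof}

\begin{definition}
For $s\in\ZZ$ let $Z^s$ be the space of all $F\in\Sch'$ of parity $(-1)^n$ such that
\[
 \|F\|_{Z^s}:=\sum_{j=0}^{\ell}\|x_1^jF\|_{\HH^{s-\ell+j}}<\infty.
\]
\end{definition}

The map $F\mapsto(x_1^jF)_{j=0}^\ell$ identifies $Z^s$ with a closed subspace of $\prod_j\HH^{s-\ell+j}$. As UMD spaces are reflexive, $Z^s$ is a reflexive Banach space.

\begin{proposition}\label{prop:reflection}
For every $k\in\NN_0$ with $\ell\le k+n$, the restriction $F\mapsto f:=F|_{\RRdh}$ is an isomorphism from $Z^k$ onto $W^{k,p}_{\Delta,\bc}(\RRdh,w_\gamma;X)$. Its inverse is given by
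\begin{equation}\label{eq:pairing}
 \langle F,\phi\rangle=\int_{\RRdh}\big(\phi(y)+(-1)^n\phi(-y_1,\ty)\big)f(y)\dd y,\qquad\phi\in\Sch(\RR^d),
\end{equation}
where the integral converges absolutely.
\end{proposition}

\begin{proof}
\textit{Step 1: injectivity.} Let $F\in Z^k$. If $\ell\le k$, then $F\in\HH^0$ is a function and \eqref{eq:pairing} expresses its parity. If $\ell=k+1$, then $F$ is odd and $x_1F\in\HH^0$, so \eqref{eq:pairing} is \eqref{eq:pv}. In both cases $f$ determines $F$.

\textit{Step 2: boundedness.} Let $F\in Z^k$ and $|\alpha|\le k$. By the rule $x_1\partial_1U=\partial_1(x_1U)-U$, the distribution $x_1^\ell\partial^\alpha F$ is a linear combination of
\[
 \partial^{\alpha-qe_1}(x_1^{\ell-q}F),\qquad 0\le q\le\min\{\ell,\alpha_1\}.
\]
These terms lie in $\HH^0$ because $x_1^{\ell-q}F\in\HH^{k-q}$. Hence $\|f\|_{k,\gamma}\lesssim\|F\|_{Z^k}$. The conditions \eqref{eq:compat2} are void if $k\le\ell$. Otherwise they follow from $F\in\HH^{k-\ell}$ and Lemma \ref{lem:trace}\ref{it:glue}.

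\textit{Step 3: surjectivity.} Let $f\in W^{k,p}_{\Delta,\bc}(\RRdh,w_\gamma;X)$, and let $Ef$ be its pointwise extension of parity $(-1)^n$. We claim that
\begin{equation}\label{eq:claim}
 \|x_1^jEf\|_{\HH^{s}}\lesssim\|f\|_{k,\gamma}\qquad\text{if $0\le j\le\ell$ and $s:=k-\ell+j\ge0$.}
\end{equation}
The product rule and \eqref{eq:hardy} give $\|x_1^jf\|_{s,\gamma_0}\lesssim\|f\|_{k,\gamma}$. By Lemma \ref{lem:trace}\ref{it:glue}, it remains to show that $\Tr\partial_1^r(x_1^jf)=0$ when $r<s$ and $r+j+n$ is odd. Now $\partial_1^r(x_1^jf)$ is a linear combination of
\[
 u_q:=x_1^{j-q}\partial_1^{r-q}f,\qquad 0\le q\le\min\{j,r\},
\]
and $r-q\le k-\ell+(j-q-1)$. Thus \eqref{eq:hardy} shows that $u_q\in W^{1,p}(\RRdh,w_{\gamma_0};X)$, and also that $\|u_q/x_1\|_{0,\gamma_0}<\infty$ if $q<j$. By Lemma \ref{lem:trace}\ref{it:zero}, the terms with $q<j$ have trace zero. The term $u_j=\partial_1^{r-j}f$, if present, has trace zero by \eqref{eq:compat2}. This proves \eqref{eq:claim}.

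If $\ell\le k$, then \eqref{eq:claim} covers all $j$, and we take $F:=Ef$. If $\ell=k+1$, then only $j=0$ is missing. In that case $n=1$, and Lemma \ref{lem:division} with $V:=x_1Ef$ yields an odd $F=\partial_1P\in\HH^{-1}$ such that $x_1^jF=x_1^jEf$ for all $j\ge1$. In both cases $F$ restricts to $f$ and $\|F\|_{Z^k}\lesssim\|f\|_{k,\gamma}$.
\end{proof}

\section{Sectoriality and functional calculus}\label{sec:calculus}

We estimate Fourier multipliers on $Z^k$ in Section \ref{subsec:multipliers}, and deduce the first three parts of Theorem \ref{thm:main} in Section \ref{subsec:proof}. Our terminology agrees with that of \cite{Ro26}.

\begin{definition}
A closed injective operator $B$ with dense domain and dense range is \emph{sectorial of angle zero} if $\sigma(B)\subseteq[0,\infty)$ and
\begin{equation}\label{eq:sect}
 \sup\{\|zR(z,B)\|:z\ne0,\ |\arg z|\ge\nu\}<\infty\qquad\text{for all }\nu\in(0,\pi).
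\end{equation}
Let $H^\infty(\Sigma_\omega)$ be the space of bounded holomorphic functions on $\Sigma_\omega$, with norm $\|\cdot\|_\infty$. Let $H^1(\Sigma_\omega)$ be the space of holomorphic $\varphi$ with $\sup_{|\nu|<\omega}\int_0^\infty|\varphi(e^{\ii\nu}t)|\frac{\mathrm dt}{t}<\infty$. For $\varphi\in H^1(\Sigma_\omega)$ put
\[
 \varphi(B):=\frac1{2\pi\ii}\int_{\partial\Sigma_\nu}\varphi(z)R(z,B)\dd z,\qquad0<\nu<\omega,
\]
with the contour oriented downwards. We say that $B$ has a \emph{bounded $H^\infty$-calculus of angle zero} if $\|\varphi(B)\|\le C_\omega\|\varphi\|_\infty$ for all $\omega\in(0,\pi)$ and $\varphi\in H^1(\Sigma_\omega)\cap H^\infty(\Sigma_\omega)$.
\end{definition}

We use two textbook facts. First, on a reflexive space an injective closed operator satisfying \eqref{eq:sect} automatically has dense domain and dense range \cite[Proposition 2.1.1]{Ha06}. Second, if $B$ is sectorial of angle zero, then $-B$ generates a $C_0$-semigroup that is analytic and bounded on every $\Sigma_\sigma$ with $\sigma<\frac\pi2$, and
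\begin{equation}\label{eq:exp}
 e^{-zB}=\varphi_z(B)+(1+B)^{-1},\qquad\varphi_z(\zeta):=e^{-z\zeta}-(1+\zeta)^{-1};
\end{equation}
see \cite[Sections 2.3 and 3.4]{Ha06}. Here $\varphi_z\in H^1(\Sigma_\omega)\cap H^\infty(\Sigma_\omega)$ for $\omega<\frac\pi2-|\arg z|$.

\subsection{Fourier multipliers}\label{subsec:multipliers}

\begin{proposition}\label{prop:multiplier}
Let $a,s\in\ZZ$. If $m\in S^a$ is even, then $m(D)\in\LL(Z^{s+a},Z^s)$, and this operator depends continuously on $m$.
\end{proposition}

\begin{proof}
An even symbol preserves parity. The Fourier transform turns $x_1$ into $\ii\partial_{\xi_1}$, so the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
 x_1^j\,m(D)F=\sum_{q=0}^j\binom jq\ii^q\,(\partial_1^qm)(D)\big(x_1^{j-q}F\big),\qquad F\in\Sch'.
\end{equation}
Let $F\in Z^{s+a}$ and $j\le\ell$. Then $x_1^{j-q}F\in\HH^{(s-\ell+j)+(a-q)}$ and $\partial_1^qm\in S^{a-q}$. By \eqref{eq:order}, every term lies in $\HH^{s-\ell+j}$, with the required bound.
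\end{proof}

We apply this to $m(\xi)=\varphi(\lambda+|\xi|^2)$, where $\lambda>0$, $\omega\in(0,\pi)$ and $\varphi\in H^\infty(\Sigma_\omega)$. The derivative $\partial^\alpha m$ is a linear combination of terms $\xi^\beta\varphi^{(q)}(\lambda+|\xi|^2)$ with $|\beta|=2q-|\alpha|$. Cauchy's estimates give $|\varphi^{(q)}(t)|\le C_{q,\omega}\|\varphi\|_\infty t^{-q}$ for $t>0$. Therefore
\begin{equation}\label{eq:symbol}
 |\partial^\alpha m(\xi)|\le C_{\alpha,\omega}\|\varphi\|_\infty(\lambda+|\xi|^2)^{-|\alpha|/2}.
\end{equation}
In particular $m\in S^0$, and Proposition \ref{prop:multiplier} yields
\begin{equation}\label{eq:key}
 \|\varphi(\lambda+|D|^2)\|_{\LL(Z^k)}\le C_{\lambda,\omega}\|\varphi\|_\infty,\qquad\varphi\in H^\infty(\Sigma_\omega).
\end{equation}

\subsection{The proof of Theorem \ref{thm:main}\ref{it:sect}--\ref{it:calc}}\label{subsec:proof}
Let $A:=-\Delta$ on $Z^k$ with domain $Z^{k+2}$. Restriction commutes with $\Delta$. Hence Proposition \ref{prop:reflection}, used for $k$ and for $k+2$, shows that $A$ is similar to $-\Delta_\bc$, and we may work with $A$.

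\begin{proof}[Proof of \ref{it:sect}]
For $z\in\CC\setminus[0,\infty)$ the symbol $z-|\xi|^2$ lies in $S^2$ and its reciprocal lies in $S^{-2}$. By Proposition \ref{prop:multiplier}, $z-A\colon Z^{k+2}\to Z^k$ is an isomorphism. Thus $A$ is closed, $\sigma(A)\subseteq[0,\infty)$ and $R(z,A)=(z-|D|^2)^{-1}$.

Let $\lambda>0$ and $\nu\in(0,\pi)$. The functions $\zeta\mapsto z/(z-\zeta)$ with $z\neq0$ and $|\arg z|\ge\nu$ are uniformly bounded on $\Sigma_{\nu/2}$. Inserting them into \eqref{eq:key} gives \eqref{eq:sect} for $B=\lambda+A$. This operator is injective and $Z^k$ is reflexive, so it is sectorial of angle zero.
\end{proof}

\begin{proof}[Proof of \ref{it:calc}]
We argue as on $L^p(\RR^d;X)$; compare \cite[Theorem 10.2.25]{HNVW17}. Let $\varphi\in H^1(\Sigma_\omega)\cap H^\infty(\Sigma_\omega)$ and $0<\nu<\omega$. By Cauchy's formula,
\[
 \varphi(\lambda+|\xi|^2)=\frac1{2\pi\ii}\int_{\partial\Sigma_\nu}\varphi(z)\,\frac{z}{z-\lambda-|\xi|^2}\,\frac{\mathrm dz}{z}.
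\]
The symbols $z/(z-\lambda-|\xi|^2)$ form a bounded subset of $S^0$ by \eqref{eq:symbol}, so the integral converges absolutely in each seminorm of $S^0$. The continuity in Proposition \ref{prop:multiplier} now gives
\begin{equation}\label{eq:identify}
 \varphi(\lambda+A)=\varphi(\lambda+|D|^2),
\end{equation}
and \eqref{eq:key} is the desired estimate.
\end{proof}

\begin{proof}[Proof of \ref{it:gen}]
By \ref{it:sect}, the operator $-A$ generates the $C_0$-semigroup $e^{-zA}=e^ze^{-z(1+A)}$, which is analytic on every $\Sigma_\sigma$ with $\sigma<\frac\pi2$. By \eqref{eq:exp} and \eqref{eq:identify}, $e^{-zA}$ is the multiplier with symbol $e^{-z|\xi|^2}$, that is, convolution with $G_z$. Taking $\phi=G_z(x-\cdot)$ in \eqref{eq:pairing} gives $(G_z*F)(x)=T_\bc(z)f(x)$ for $x\in\RRdh$.
\end{proof}

\section{Growth of the semigroup}\label{sec:growth}

For \ref{it:bdd} we check that \eqref{eq:key} is uniform in $\lambda$. For \ref{it:growth} we estimate the kernel directly, in all dimensions at once.

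\subsection{The proof of Theorem \ref{thm:main}\ref{it:bdd}}

\begin{lemma}\label{lem:uniform}
If $\ell\le n$, then the constant in \eqref{eq:key} can be chosen independently of $\lambda>0$.
\end{lemma}

\begin{proof}
Let $m(\xi)=\varphi(\lambda+|\xi|^2)$ with $\|\varphi\|_\infty\le1$. By \eqref{eq:symbol}, the Mikhlin norms $[m]$ and $[\xi_j\partial_1m]$, $1\le j\le d$, are bounded independently of $\lambda$. If $\ell=0$, then $Z^k$ carries the norm of $\HH^k$, and \eqref{eq:mikhlin} finishes the proof.

Otherwise $\ell=n=1$. For $F\in Z^k$, \eqref{eq:mikhlin} and \eqref{eq:leibniz} give
\[
 \|m(D)F\|_{Z^k}\lesssim\|F\|_{\HH^{k-1}}+\|x_1F\|_{\HH^k}+\sum_{|\alpha|\le k}\|(\partial_1m)(D)\partial^\alpha F\|_{\HH^0}.
\]
Each $\partial^\alpha F$ in the sum has the form $\partial_jU$ with $\|U\|_{\HH^0}\lesssim\|F\|_{Z^k}$. For $\alpha\ne0$ this holds because $F\in\HH^{k-1}$. For $\alpha=0$ it follows from Lemma \ref{lem:division}, because $F$ is odd and $x_1F\in\HH^0$. Hence
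\[
 \|(\partial_1m)(D)\partial^\alpha F\|_{\HH^0}=\|(\xi_j\partial_1m)(D)U\|_{\HH^0}\lesssim\|F\|_{Z^k}
\]
by \eqref{eq:mikhlin}, uniformly in $\lambda$.
\end{proof}

\begin{proof}[Proof of \ref{it:bdd}]
By Lemma \ref{lem:uniform}, the bounds for $zR(z,\lambda+A)$ and $\varphi(\lambda+A)$ in Section \ref{subsec:proof} do not depend on $\lambda$. As $\lambda\downarrow0$, we have $R(z,\lambda+A)=R(z-\lambda,A)\to R(z,A)$ in norm for each $z\notin[0,\infty)$. This proves \eqref{eq:sect} for $A$. Dominated convergence in the contour integral then gives $\|\varphi(A)\|\le C_\omega\|\varphi\|_\infty$ for $\varphi\in H^1(\Sigma_\omega)\cap H^\infty(\Sigma_\omega)$.

It remains to check that $A$ is injective. Let $F\in Z^{k+2}\subseteq\HH^0$ with $\Delta F=0$. For every $x'\in X'$, the tempered distribution $x'\circ F$ is harmonic and hence a polynomial. It lies in $L^p(\RR^d,w_{\gamma_0})$ with $\gamma_0>-1$, so it vanishes. Thus $F=0$. We conclude that $A$ is sectorial with a bounded $H^\infty$-calculus of angle zero. In particular, the semigroup is bounded.
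\end{proof}

\subsection{The proof of Theorem \ref{thm:main}\ref{it:growth}}
For $t\ge1$ all derivatives can be placed on the kernel, and the growth comes from a single moment of $f$.

\begin{proof}[Proof of \ref{it:growth}]
The assumption says that $\kappa:=\frac{\gamma+1}p-1-n$ is positive. In particular, $\gamma>0$ and $\ell>n$. We have to show that $\|T_\bc(t)\|\eqsim1+t^{\kappa/2}$. In Steps 1--3 we assume that $r:=\sqrt t\ge1$.

\textit{Step 1: the kernel.} For $|\alpha|\le k$ and $x,y\in\RRdh$ we claim that
\begin{equation}\label{eq:kernel}
 |\partial_x^\alpha K_t(x,y)|\lesssim r^{-d}\min\{1,y_1/r\}^n\,e^{-|x_1-y_1|/r}\,e^{-|\tx-\ty|/r}.
\end{equation}
Since $K_t(x,y)=r^{-d}K_1(x/r,y/r)$ and $r^{-|\alpha|}\le1$, we may take $r=1$. Every derivative of $G_1$ is $O(e^{-|x_1|-|\tx|})$, and $x_1+y_1\ge|x_1-y_1|$. This proves \eqref{eq:kernel} unless $n=1$ and $y_1<1$. In that case $\partial_x^\alpha K_1(x,y)$ is the difference of the values of $\partial^\alpha G_1(\cdot,\tx-\ty)$ at $x_1-y_1$ and $x_1+y_1$, and the mean value theorem supplies the factor $y_1$.

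\textit{Step 2: the upper bound.} Let $f\in W^{k,p}_{\Delta,\bc}(\RRdh,w_\gamma;X)$ and $g(s):=\|f(s,\cdot)\|_Y$. We apply H\"older's inequality on $(0,1)$, using $\gamma_0<p-1$, and on $(1,\infty)$, using $\gamma>(n+1)p-1$. This gives
\begin{equation}\label{eq:moment}
 \int_0^\infty s^ng(s)\dd s\lesssim\|x_1^nf\|_{0,\gamma_0}+\|f\|_{0,\gamma}\lesssim\|f\|_{k,\gamma}.
\end{equation}
The last estimate is \eqref{eq:hardy} with $j=n$ and $\alpha=0$, which applies since $n\le\ell\le k+n$.

Let $|\alpha|\le k$. Formula \eqref{eq:pairing} with $\phi=(\partial^\alpha G_t)(x-\cdot)$ shows that $\partial^\alpha T_\bc(t)$ has kernel $\partial_x^\alpha K_t$. By \eqref{eq:kernel} and Young's inequality in the tangential variables,
\[
 \|\partial^\alpha T_\bc(t)f(x_1,\cdot)\|_Y\lesssim r^{-1-n}e^{-x_1/r}\int_0^rs^ng(s)\dd s+\frac1r\int_r^\infty e^{-|x_1-s|/r}g(s)\dd s.
\]
We take the norm of each term in $L^p(\RR_+,w_\gamma)$. The norm of $e^{-x_1/r}$ is a constant times $r^{(\gamma+1)/p}$, so by \eqref{eq:moment} the first term contributes at most $Cr^\kappa\|f\|_{k,\gamma}$.

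In the second term $s\ge r$, and therefore $x_1\le s(1+|x_1-s|/r)$. After multiplication by $x_1^{\gamma/p}$, this term is at most
\[
 \int_0^\infty\frac1r\,h\Big(\frac{x_1-s}r\Big)s^{\gamma/p}g(s)\dd s,\qquad h(\tau):=(1+|\tau|)^{\gamma/p}e^{-|\tau|}.
\]
By Young's inequality it contributes at most $\|h\|_{L^1(\RR)}\|f\|_{0,\gamma}$. Summing over $\alpha$, we obtain $\|T_\bc(t)\|\lesssim r^\kappa$.

\textit{Step 3: the lower bound.} Fix a unit vector $v\in X$ and a non-zero $\chi\in C_{\mathrm c}^\infty(\RRdh)$ that is non-negative and supported in the unit ball. The function $f(y):=\chi(y_1,\ty/r)v$ vanishes near the boundary, so it satisfies \eqref{eq:compat}. Moreover, $\|f\|_{k,\gamma}\lesssim r^{(d-1)/p}$. For $x$ in $Q:=\{r<x_1<2r,\ |\tx|<r\}$ and $y$ in the support of $f$,
\[
 K_t(x,y)=G_t(x-y)\big(1+(-1)^ne^{-x_1y_1/t}\big)\gtrsim r^{-d}(y_1/r)^n.
\]
Integrating in $y$ gives $\|T_\bc(t)f(x)\|_X\gtrsim r^{-1-n}$ on $Q$. Since $\int_Qw_\gamma\dd x\eqsim r^{\gamma+d}$, it follows that
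\[
 \|T_\bc(t)\|\gtrsim r^{-1-n}\,r^{(\gamma+d)/p}\,r^{-(d-1)/p}=r^\kappa.
\]

\textit{Step 4: small times.} By \ref{it:gen}, $\|T_\bc(t)\|$ is bounded for $t\in[0,1]$. If $\|T_\bc(t)\|<1$ for some $t>0$, then the semigroup would be bounded, contradicting Step 3. Hence $\|T_\bc(t)\|\eqsim1$ for $t\in[0,1]$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
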